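\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{asm}{Assumption}
\newtheorem{ex}{Example}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lo}{\underline{\theta}}
\newcommand{\hi}{\overline{\theta}}
\newcommand{\U}{\mathcal{U}}

\begin{document}

\title{Dynamic Pricing with Limited Commitment:\\ Arbitrary Priors and Longer Horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Banchio and Yang (2021) show that over two periods a seller without commitment earns no more than she would from prices fixed in advance. We prove this bound under a weaker regularity condition, and for every prior when values follow an additive or multiplicative autoregression with nonnegative shocks. With no regularity at all, the sharp bound is larger by a factor of two. With three periods the bound can fail in every equilibrium, even for an AR(1) process with uniform prior and shocks.
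\end{abstract}

\section{Introduction}

A seller who recognizes her customers can tailor tomorrow's price to today's purchase, and a customer who knows this has a reason to hold back. \citet{BY}, henceforth BY, show that the second force wins in a two-period model with evolving values. In every equilibrium that passes a D1-style refinement, revenue is at most the discounted sum of the static monopoly revenues. Their theorem assumes affiliated values, a Lipschitz bound on persistence, and a monotone dynamic virtual value. For an AR(1) process, the last assumption amounts to a monotone hazard rate for the prior. How much of the conclusion is owed to these restrictions, and how much to the short horizon?

Our main result (Theorem \ref{thm:main}) contains BY's theorem and extends it in two directions. For general transitions, it replaces their regularity assumption by a strictly weaker one. For the two standard models of persistence, $\theta_2=\alpha\theta_1+\epsilon$ and $\theta_2=\epsilon\theta_1$ with $\epsilon\ge0$, it removes that assumption altogether. The shock must be log-concave (in logs, for the second model), but the prior may have atoms, gaps and any number of modes. In the additive model the range of persistence is exact: with discount factor $\delta$, the bound holds for all priors and all such shocks if and only if $\delta\alpha\le1$.

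Why is regularity unnecessary in these models? BY compare second-period allocations point by point, which requires the virtual value to be ordered. We compare instruments across periods. A surcharge on past buyers destroys surplus in order to reduce information rents. We show that the seller can always do as well by charging everyone the same second-period price and rationing the \emph{first} good. Rationing a single good never beats a posted price, whatever the prior.

The statement one would most like to have is that the bound holds for all affiliated values and all horizons. We show that it is false in each respect. Without regularity, revenue can approach twice the benchmark, and the factor two is sharp (Proposition \ref{prop:two}). Without the Lipschitz bound, the conclusion fails even under BY's other assumptions (Proposition \ref{prop:lip}). Finally, BY raise the extension to longer horizons and prove it only for a modified game, in which the seller may at any time commit to all remaining prices. We show that the extension is false in the original game (Theorem \ref{thm:three}). The counterexample has three periods and satisfies BY's own multi-period assumption, and the seller beats the benchmark in \emph{every} equilibrium. Anticipating the last period, she finds it optimal to give past buyers a discount in the second, and she charges for this discount in the first.

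The paper belongs to the literature on the ratchet effect and behavior-based pricing (\citealp{HT}; \citealp{AV}; see \citealp{FV} for a survey). With constant values, the bound holds for every prior and every horizon, because it holds even under commitment (\citealp{Stokey}; \citealp{DPS}). With evolving values, commitment does better (\citealp{CL}; \citealp{Battaglini}; \citealp{PST}), so any bound has to come from sequential rationality. \citet{Kennan} and \citet{Taylor} study evolving binary values, and \citet{PPT} study constant values when some buyers are naive. To our knowledge, BY's theorem is the strongest earlier result for the present model.

Several of our ideas have antecedents. The reduction to a cutoff and two ordered prices, and the comparison with an intermediate uniform price, are BY's. Replacing a wasteful instrument by a one-dimensional mechanism is the theme of \citet{Yang}, although we do not use his theorem. The optimality of static contracts under ex post participation constraints (\citealp{KS}) is similar in spirit, as are the constant-factor comparisons of discriminatory and uniform pricing in \citet{BCW}. That a near-tie late in a finite game can support rewards earlier is familiar from \citet{BK}. In our example beliefs break the tie, so no equilibrium selection is involved.

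Section \ref{sec:model} sets up the model and Section \ref{sec:main} proves the main result. Section \ref{sec:ext} treats irregular transitions, stronger persistence and longer horizons. Section \ref{sec:conc} concludes.

\section{Model}\label{sec:model}

In each period $t\in\{1,2\}$, a seller with zero cost posts a price $p_t$ for one unit of a perishable good. The buyer learns his current value $\theta_t$ and accepts or rejects. Payoffs are quasilinear and additive over time, with common discount factor $\delta\in(0,1]$.

The prior $F_1$ is any distribution with compact support in $\R_+$. Let $\lo$ and $\hi$ be the extreme points of the support, $\Theta:=[\lo,\hi]$, and $Q(\theta):=\P(\theta_1\ge\theta)$. Given $\theta_1=\theta\in\Theta$, the value $\theta_2$ has a density $f_2(\cdot|\theta)$ and a finite mean, and is positive with positive probability. Its distribution function $F_2(s|\theta)$ is jointly continuous. Define
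\[
S_p(\theta):=\P(\theta_2\ge p\,|\,\theta),\qquad r_p(\theta):=pS_p(\theta),\qquad U_p(\theta):=\E[(\theta_2-p)_+|\,\theta]=\int_p^\infty S_s(\theta)\,ds .
\]
The monopoly revenue in period $t$ is $\pi_t:=\max_p p\,\P(\theta_t\ge p)$, and the \emph{benchmark} is $\sum_t\delta^{t-1}\pi_t$.

\subsubsection*{Equilibrium}

Fix a first-period price $p_1$. Let $\mu_A,\mu_R$ be the seller's beliefs about $\theta_1$ after an acceptance and a rejection, and let $\nu_A,\nu_R$ be the distributions of her next price. Type $\theta$ gains $D(\theta)-p_1$ from accepting, where
\[
D(\theta):=\theta-\delta\int U_p(\theta)\,d\nu_R(p)+\delta\int U_p(\theta)\,d\nu_A(p).
\]
An \emph{equilibrium} is a perfect Bayesian equilibrium, possibly in mixed strategies, with one restriction on beliefs. After a rejection (acceptance) of probability zero, the seller's belief is concentrated on the minimizers (maximizers) of $D$ in the support of $F_1$. These are the types most willing to deviate.

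Under BY's assumptions $D$ is strictly increasing, so these types are $\lo$ and $\hi$. BY show in their Appendix B that equilibria with such beliefs satisfy their D1 criterion, and that every equilibrium satisfying it is outcome-equivalent to one of them. The two notions therefore give the same revenues in their setting.

\subsubsection*{Distributional Assumptions}

\begin{asm}[MLRP]\label{a:mlrp}
$f_2(s'|\theta')f_2(s|\theta)\ge f_2(s|\theta')f_2(s'|\theta)$ whenever $s<s'$ and $\theta<\theta'$.
\end{asm}

We use two standard consequences. First, $S_p(\theta)$ is nondecreasing in $\theta$. Second, for $p<p'$, the ratio $S_{p'}(\theta)/S_p(\theta)$ is nondecreasing in $\theta$ where it is defined (the \emph{hazard-rate order}).

\begin{asm}[Lipschitz]\label{a:lip}
$\E[\theta_2|\theta']-\E[\theta_2|\theta]\le(\theta'-\theta)/\delta$ whenever $\theta<\theta'$.
\end{asm}

Call the environment \emph{smooth} if, as in BY, $F_1$ has a positive density $f_1$ on $\Theta$, the function $F_2$ is continuously differentiable, and the densities $f_2(\cdot|\theta)$ are positive on a common interval of support, with strictly increasing likelihood ratios. The impulse response is then $I(\theta,s):=-\partial_\theta F_2(s|\theta)/f_2(s|\theta)$. A function is \emph{single-peaked} if it is nondecreasing up to some point and nonincreasing after it.

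\begin{asm}\label{a:three}
One of the following holds.
\begin{itemize}
\item[(a)] \emph{Weak regularity.} The environment is smooth. There is an absolutely continuous, single-peaked $\rho$ on $\Theta$, with $\theta Q(\theta)\le\rho(\theta)\le\pi_1$, such that
\[
\psi_\rho(\theta,s):=s-\frac{Q(\theta)-\rho'(\theta)}{f_1(\theta)}\,I(\theta,s)
\]
has the following property: if $\psi_\rho(\theta,s)>0$, then $\psi_\rho(\theta',s')\ge0$ for all $\theta'\ge\theta$ and $s'\ge s$.
\item[(b)] \emph{Additive shocks.} $\theta_2=g(\theta_1)+\epsilon$, where $\epsilon\ge0$ is independent of $\theta_1$ and has a log-concave density. The function $g:\R_+\to\R_+$ is nondecreasing and $g(\theta)/\theta$ is nonincreasing.
\item[(c)] \emph{Multiplicative shocks.} $\theta_2=\epsilon\theta_1$, where $\lo>0$, $\epsilon$ is independent of $\theta_1$, and $\log\epsilon$ has a log-concave density.
\end{itemize}
\end{asm}

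Cases (b) and (c) place no restriction on the shape of $F_1$. Case (b) includes every nondecreasing concave $g\ge0$. For $g(\theta)=\alpha\theta$, the condition $\epsilon\ge0$ says only that the transition maps $\R_+$ into $\R_+$.

\begin{rmk}\label{rmk:by}
BY assume a smooth environment, strict inequality in Assumption \ref{a:lip}, and that $\psi(\theta,s):=s-Q(\theta)I(\theta,s)/f_1(\theta)$ is nondecreasing in both arguments. This implies (a) with $\rho\equiv\pi_1$. If the revenue curve $\theta Q(\theta)$ is single-peaked, we may instead take it as $\rho$. Then $\psi_\rho=s-\theta I(\theta,s)$, which does not involve the prior.
\end{rmk}

\begin{ex}
Let $\log\theta_2=\lambda\log\theta_1+\epsilon$ with $\lambda>0$, $\lo>0$ and Gaussian $\epsilon$. Then $s-\theta I=(1-\lambda)s$ has constant sign, so (a) holds for every positive density with a single-peaked revenue curve. BY's assumption fails whenever $\lo f_1(\lo)<\lambda$, because $\psi(\lo,s)$ is then decreasing in $s$.
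\end{ex}

\section{Main Result}\label{sec:main}

\begin{theorem}\label{thm:main}
\begin{itemize}
\item[(i)] Under Assumption \ref{a:mlrp}, an equilibrium exists.
\item[(ii)] Under Assumptions \ref{a:mlrp}--\ref{a:three}, the seller's revenue in every equilibrium is at most $\pi_1+\delta\pi_2$.
\end{itemize}
\end{theorem}

Part (i) is proved in Appendix \ref{app:exist} and part (ii) in Section \ref{sec:proof}. Together with Proposition \ref{prop:lip} below, the theorem identifies the exact range of persistence for an AR(1) process.

\begin{cor}
Let $\theta_2=\alpha\theta_1+\epsilon$ with $\alpha>0$. Revenue is at most $\pi_1+\delta\pi_2$ for every prior, every nonnegative log-concave shock and every equilibrium if and only if $\delta\alpha\le1$.
\end{cor}

For intuition, suppose that past buyers face $p_A$ and others face $p_R\le p_A$. Let
\begin{equation}\label{eq:hw}
h(\theta):=U_{p_R}(\theta)-U_{p_A}(\theta),\qquad w(\theta):=\E[\theta_2\one_{p_R\le\theta_2<p_A}|\,\theta].
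\end{equation}
The surcharge costs type $\theta$ an amount $h(\theta)$ and destroys surplus $w(\theta)$. The seller receives the difference:
\begin{equation}\label{eq:diff}
r_{p_A}(\theta)-r_{p_R}(\theta)=h(\theta)-w(\theta).
\end{equation}
The surcharge is useful because it lowers the slope of the buyer's rent by $\delta h'(\theta)$. Withholding the first good with probability $\delta h'(\theta)$ lowers that slope by the same amount, and destroys surplus $\delta\theta h'(\theta)$ in place of $\delta w(\theta)$. So rationing is the cheaper instrument when $\theta h'\le w$.

The difficulty is that the resulting allocation need not be monotone. With additive shocks we can make it monotone, using the optimality of $p_R$ against the \emph{rejecting} types. With multiplicative shocks, if the construction fails for the accepting types, then its mirror image works for the rejecting ones.

\subsection{Proof of the Main Result}\label{sec:proof}

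Fix an equilibrium and a price $p_1$. If acceptance has probability zero, revenue is at most $\delta\pi_2$, so suppose it has positive probability. Step 1 bounds revenue in terms of a cutoff and two ordered prices. Step 2 sets up the comparison with a static mechanism. Step 3 carries out the comparison in each case of Assumption \ref{a:three}.

\paragraph{Step 1:} We begin with a property of the two shock models, proved in Appendix \ref{app:peak}.

\begin{lemma}\label{lem:peak}
In cases (b) and (c), if $p<p'$ and $r_p(\theta)=r_{p'}(\theta)>0$, then $r_s(\theta)>r_p(\theta)$ for every $s\in(p,p')$.
\end{lemma}

\begin{prop}\label{prop:red}
There are $k\in\Theta$ and $A\in\{[k,\hi],(k,\hi]\}$ such that revenue is at most the average, over independent $p_R\sim\nu_R$ and $p_A\sim\nu_A$, of
\begin{equation}\label{eq:Phi}
\Phi:=\E\Big[\big(k-\delta h(k)+\delta r_{p_A}(\theta_1)\big)\one_{\theta_1\in A}+\delta r_{p_R}(\theta_1)\one_{\theta_1\notin A}\Big].
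\end{equation}
All prices in the supports satisfy $p_R\le p_A$. In case (b), moreover,
\begin{equation}\label{eq:floor}
S_{p_R}(\theta)>0\quad\text{and}\quad\max\{p_R,g(\theta)\}\,S_{p_R}(\theta)\ge g(\theta)\qquad\text{for all }\theta\in[k,\hi].
\end{equation}
\end{prop}

\begin{proof}
Every price in the supports is optimal, so it is positive and earns positive revenue. Let $\Delta(s):=\nu_R([0,s])-\nu_A([0,s])\le1$. Then $D(\theta)=\theta-\delta\int_0^\infty\Delta(s)S_s(\theta)\,ds$. For $\theta<\theta'$,
\begin{equation}\label{eq:mono}
\int_0^\infty\Delta(s)\big(S_s(\theta')-S_s(\theta)\big)ds\le\E[\theta_2|\theta']-\E[\theta_2|\theta]\le(\theta'-\theta)/\delta ,
\end{equation}
so $D$ is nondecreasing. Let $c:=\max\{p_1,D(\lo)\}$ and $[k_0,k_1]:=\{\theta\in\Theta:D(\theta)=c\}$. Types above $k_1$ accept and types below $k_0$ reject. By Bayes' rule or the refinement, $\mu_R$ is supported on $[\lo,k_1]$ and $\mu_A$ on $[k_0,\hi]$.

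\emph{Suppose $k_0=k_1=k$.} Assume for contradiction that $p_A<p_R$. Since $p_R$ is optimal against $\mu_R$, some type $\theta\le k$ has $r_{p_R}(\theta)\ge r_{p_A}(\theta)>0$. By the hazard-rate order, so does every type $\theta\ge k$. Since $p_A$ is optimal against $\mu_A$, equality holds for $\mu_A$-almost every type. In a smooth environment this is impossible, because $\mu_A$ is atomless and $S_{p_R}/S_{p_A}$ is strictly increasing. In cases (b) and (c), Lemma \ref{lem:peak} shows that an intermediate price beats $p_A$. Hence $p_R\le p_A$.

For \eqref{eq:floor}, let $\theta\ge k$. Some lower type buys at $p_R$ with positive probability, so $S_{p_R}(\theta)>0$. If $p_R\le g(\theta)$, then $S_{p_R}(\theta)=1$. If $p_R>g(\theta)$, we use that $p_R$ earns at least as much against $\mu_R$ as the price $g(\theta)$. The hazard-rate order again gives $r_{p_R}(\theta)\ge r_{g(\theta)}(\theta)=g(\theta)$.

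\emph{Suppose $k_0<k_1$.} Then \eqref{eq:mono} holds with equality for $(k_0,k_1)$. Thus $\Delta(s)=1$ for almost every $s>0$ with $S_s(k_1)>S_s(k_0)$. In a smooth environment this would put $p_A$ at or above the top of the support of $\theta_2$, which is not optimal. In cases (b) and (c), the inequality $S_s(k_1)>S_s(k_0)$ holds for all $s$ strictly between the lowest $\theta_2$ of type $k_0$ and the highest $\theta_2$ of type $k_1$. So $p_R$ is at most the former and $p_A$ is at least the latter. It follows that $p_R\le p_A$, that $S_{p_R}=1$ on $[k_0,\hi]$, which gives \eqref{eq:floor}, and that $r_{p_A}-r_{p_R}=-p_R$ on $[k_0,k_1]$.

In either situation, holding behavior fixed and raising $p_1$ to $c$ does not lower revenue. The seller's gain from an acceptance is then the same for all types in $[k_0,k_1]$. Revenue is therefore at most its value when all of these types accept or when all of them reject. Take $A=[k_0,\hi]$ or $A=(k_1,\hi]$ accordingly, and let $k$ be its left endpoint. Since $c=D(k)$ is the average of $k-\delta h(k)$, we obtain \eqref{eq:Phi}.
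\end{proof}

It remains to show that $\Phi\le\pi_1+\delta\pi_2$ for each pair $p_R\le p_A$. This is immediate if $p_R=p_A$, so let $p_R<p_A$. By Assumptions \ref{a:mlrp} and \ref{a:lip}, $h$ is Lipschitz with $0\le h'\le1/\delta$.

\paragraph{Step 2:} The next lemma is the optimality of posted prices for a single good (\citealp{Myerson}; \citealp{RZ}).

\begin{lemma}\label{lem:static}
Let $x:[0,\hi]\to[0,1]$ be nondecreasing, and let $t_x(\theta):=\theta x(\theta)-\int_0^\theta x(y)\,dy$. Then $t_x\ge0$ and $\E[t_x(\theta_1)]\le\pi_1$.
\end{lemma}

\begin{proof}
With $\tau(q):=\inf\{\theta:x(\theta)>q\}$, we have $t_x(\theta)=\int_0^{x(\theta)}\tau(q)\,dq$. Hence $\E[t_x(\theta_1)]\le\int_0^{x(\hi)}\tau(q)Q(\tau(q))\,dq\le\pi_1$.
\end{proof}

\begin{lemma}\label{lem:ration}
Suppose that for almost every $\theta\in[k,\hi]$,
\begin{equation}\label{eq:key}
y\,h'(\theta)\le w(y)\qquad\text{for all }y\in[k,\theta].
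\end{equation}
Then $\Phi\le\pi_1+\delta\,\E[r_{p_R}(\theta_1)]\le\pi_1+\delta\pi_2$.
\end{lemma}

\begin{proof}
For $\theta\ge k$, let
\[
\sigma(\theta):=\min\Big\{\frac1\delta,\ \inf_{y\in[k,\theta],\,y>0}\frac{w(y)}{y}\Big\}.
\]
Then $\sigma$ is nonincreasing, $h'\le\sigma$ almost everywhere, and $\theta\sigma(\theta)\le w(\theta)$. Set $x:=1-\delta\sigma$ on $[k,\hi]$ and $x:=0$ below $k$. This $x$ is nondecreasing with values in $[0,1]$. For $\theta\ge k$, using \eqref{eq:diff},
\[
t_x(\theta)=k+\delta\int_k^\theta\sigma(y)\,dy-\delta\theta\sigma(\theta)\ \ge\ k-\delta h(k)+\delta\big(r_{p_A}(\theta)-r_{p_R}(\theta)\big).
\]
As $t_x\ge0$, we get $\Phi\le\E[t_x(\theta_1)]+\delta\E[r_{p_R}(\theta_1)]$. Now apply Lemma \ref{lem:static}.
\end{proof}

\paragraph{Step 3:} We treat the two shock models first.

\medskip\noindent\emph{Case (b).} Here $h'(\theta)=g'(\theta)\big(S_{p_R}(\theta)-S_{p_A}(\theta)\big)$ almost everywhere. Let $k\le y\le\theta$ with $y>0$. Since $g(\theta)/\theta$ is nonincreasing, $g'(\theta)\le g(\theta)/\theta\le g(y)/y$. Therefore
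\begin{align*}
y\,h'(\theta)&\le g(y)\Big(1-\frac{S_{p_A}(\theta)}{S_{p_R}(\theta)}\Big)\le g(y)\Big(1-\frac{S_{p_A}(y)}{S_{p_R}(y)}\Big)\\
&\le\max\{p_R,g(y)\}\big(S_{p_R}(y)-S_{p_A}(y)\big)\le w(y).
\end{align*}
The four inequalities use, in order, $S_{p_R}\le1$, the hazard-rate order, \eqref{eq:floor}, and $\theta_2\ge g(y)$ for type $y$. So \eqref{eq:key} holds and Lemma \ref{lem:ration} applies.

\medskip\noindent\emph{Case (c).} Extend $h$ and $w$ to all $\theta>0$ using $\theta_2=\epsilon\theta$. Then $h(0+)=0$ and
\[
h'(\theta)=\E[\epsilon\one_{p_R\le\epsilon\theta<p_A}]=w(\theta)/\theta\le1/\delta .
\]
As a function of $\log\theta$, this is the convolution of a log-concave function with the indicator of an interval. It is therefore log-concave (\citealp{Prekopa}), so $h'$ is single-peaked.

If $h'$ is nonincreasing on $[k,\infty)$, then \eqref{eq:key} holds and Lemma \ref{lem:ration} applies. Otherwise $h'$ is nondecreasing on $(0,k]$. In that case let $x:=1$ on $A$, $x:=\delta h'$ on $(0,\hi]\setminus A$, and $x(0):=0$. This $x$ is nondecreasing. On $A$ we have $t_x=k-\delta h(k)$. Off $A$ we have $t_x=\delta(w-h)=\delta(r_{p_R}-r_{p_A})$. Hence
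\[
\Phi=\E[t_x(\theta_1)]+\delta\E[r_{p_A}(\theta_1)]\le\pi_1+\delta\pi_2 .
\]

\noindent\emph{Case (a).} Let $z$ be the infimum of the $s\in[p_R,p_A]$ such that $\psi_\rho(\theta,s)>0$ for some $\theta<k$, with $z:=p_A$ if there is none. Put $B_1:=[p_R,z)$ and $B_2:=(z,p_A)$. Then $\psi_\rho\le0$ on $[\lo,k)\times B_1$, and $\psi_\rho\ge0$ on $[k,\hi]\times B_2$ by weak regularity.

Define $h_1,w_1$ as in \eqref{eq:hw} for the price pair $(p_R,z)$, and $h_2,w_2$ for the pair $(z,p_A)$. Then $h=h_1+h_2$, and \eqref{eq:diff} and integration by parts give
\[
\Phi-\delta\E[r_z(\theta_1)]=kQ(k)-\delta h_1(\lo)+\delta\int_{\lo}^k(w_1f_1-Qh_1')\,d\theta-\delta\int_k^{\hi}(w_2f_1-Qh_2')\,d\theta .
\]
Because $h_i'=\int_{B_i}If_2\,ds$, we have $w_if_1-Qh_i'=f_1\int_{B_i}\psi_\rho f_2\,ds-\rho'h_i'$. Using the signs of $\psi_\rho$, together with $h_1\ge0$ and $0\le\delta h_i'\le1$, we obtain
\[
\Phi-\delta\E[r_z(\theta_1)]\le kQ(k)+\int_{\lo}^k(-\rho')_+\,d\theta+\int_k^{\hi}(\rho')_+\,d\theta=kQ(k)+\max\rho-\rho(k)\le\pi_1 .
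\]
The equality holds because $\rho$ is single-peaked. Since $\E[r_z(\theta_1)]\le\pi_2$, the proof is complete. \qed

\section{Extensions and Limits}\label{sec:ext}

\subsection{No Regularity}

Assumption \ref{a:three} cannot simply be deleted. The next result gives the exact cost of doing so.

\begin{prop}\label{prop:two}
In a smooth environment satisfying Assumption \ref{a:lip}, equilibrium revenue is at most $\pi_1+2\delta\pi_2$. For every $\delta$ and every $C<2$, there is such an environment, with strict inequality in Assumption \ref{a:lip}, in which every equilibrium yields more than $C(\pi_1+\delta\pi_2)$.
\end{prop}

\begin{proof}
In a smooth environment, Proposition \ref{prop:red} does not use weak regularity. Since $h\ge0$, we have $\Phi\le kQ(k)+2\delta\pi_2$, which proves the upper bound.

For the example, let $\eta\to0$ and $\ell:=\log(1/\eta)$. Take $Q(\theta)=\eta(1-\theta)/(\eta+\theta)$ on $[0,1]$, so that $\pi_1\le\eta$ and $\E[\theta_1]\sim\eta\ell$. Put $c:=\E[\theta_1]/(2\delta)$. Given $\theta_1$, draw $\theta_2$ from a normal distribution centered at $1/\delta$ with probability $\theta_1/2$, and from one centered at $c$ otherwise. Both have the same variance and are truncated to $[0,2/\delta]$. The environment is smooth and $\E[\theta_2|\theta_1]$ has slope below $1/\delta$. Given $\eta$, take the variance small enough that its effect on the quantities below is $o(\eta)$. Then $\pi_2\sim c$, so the benchmark is $(1+o(1))\delta c$.

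Suppose the seller posts $p_1=\eta\ell^2$. In any continuation,
\[
D(\theta)\ge\theta-\delta\E[\theta_2|\theta]\ge\theta/2-\delta c-o(\eta),
\]
so all types above $3p_1$ accept. Proposition \ref{prop:red} gives $D(\theta)\le\theta$, so all types below $p_1$ reject. Since $Q(p_1)\le\ell^{-2}$, a price just below $c$ earns $(1-o(1))c$ from those who reject. Since $\E[\theta_1\one_{\theta_1\le3p_1}]\le\eta\log(1+3\ell^2)=o(c)$, a price just below $1/\delta$ earns $(1-o(1))c$ from those who accept. Equilibrium revenue is therefore at least $(2-o(1))\delta c$.
\end{proof}

\subsection{Stronger Persistence}

Without Assumption \ref{a:lip}, low and high types may buy in the first period while middle types wait. The seller can profit from this pattern.

\begin{prop}\label{prop:lip}
Some equilibrium yields more than $\pi_1+\delta\pi_2$ in each of the following settings:
\begin{itemize}
\item[(i)] $\theta_2=\alpha\theta_1+\epsilon$ for any given $\alpha>1/\delta$, with $\epsilon$ uniform on $[0,\alpha]$ and a suitable three-point prior;
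\item[(ii)] a suitable smooth environment in which $\psi$ is nondecreasing in both arguments.
\end{itemize}
\end{prop}

The proof is in Appendix \ref{app:lip}.

\subsection{Multiple Periods}

Now let the game last three periods, still without commitment. We keep the off-path beliefs that BY derive from D1: an unexpected rejection (acceptance) is attributed to the lowest (highest) current value in the support of the seller's belief.

BY's multi-period assumption is that $\theta_t=\alpha_t\theta_{t-1}+\epsilon_t$ with $0<\alpha_t<1/(2\delta)$, where $\theta_1$ and the shocks are independent, bounded and log-concave. Under it, their Theorem 3 shows that revenue equals the benchmark if the seller has a standing option to commit to all remaining prices. Without the option, even the upper bound fails.

\begin{theorem}\label{thm:three}
For every $\delta\in(0,1]$, there is a three-period process with nonnegative values that satisfies BY's multi-period assumption, with $\theta_1,\epsilon_2,\epsilon_3$ all uniform, such that
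\begin{itemize}
\item[(i)] an equilibrium exists;
\item[(ii)] in every equilibrium, revenue is strictly greater than $\pi_1+\delta\pi_2+\delta^2\pi_3$.
\end{itemize}
\end{theorem}

The process is as follows. Let $\beta>0$ be small, and put $\alpha:=\beta^3$, $\eta:=\beta^4$ and $m:=1-2\beta$. Let $\theta_1$ and $\xi$ be uniform on $[0,1]$ and let $e$ be uniform on $[0,\eta]$, all independent. Define
\[
v:=\alpha\theta_1+\xi,\qquad\theta_2:=m+v,\qquad\theta_3:=\frac{\beta}{\delta}(\gamma+v+e),
\]
where $\gamma\in[\beta/2,3\beta/4]$ is chosen in Lemma \ref{lem:cont}. Thus $\alpha_2=\beta^3$ and $\alpha_3=\beta/\delta$. All $O(\cdot)$ terms refer to $\beta\to0$ and are uniform in beliefs and cutoffs.

In period 2, the buyer's discounted future payoff after either action is nondecreasing and $\beta$-Lipschitz in $v$. In period 1, it is nondecreasing and $\alpha(1+\beta)$-Lipschitz in $\theta_1$. So he uses a cutoff $k$ for $\theta_1$ and then a cutoff $u$ for $v$. The seller enters period 2 believing that $\theta_1$ is uniform on an interval $[a,b]$, possibly degenerate. This interval is $[k,1]$ after an acceptance and $[0,k]$ after a rejection.

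Her period-2 objective has two nearly equal peaks. At the lower cutoff, the period-3 price after a rejection sits at the bottom of the support. At the higher cutoff it has lifted off the bottom, which makes rejecting less tempting. Good news about $\theta_1$ raises the bottom of the support and so favors the \emph{lower} cutoff. The following lemma, proved in Appendix \ref{app:cont}, makes this precise. Its payoffs are measured in period-2 terms.

\begin{lemma}\label{lem:cont}
For small $\beta$, one can choose $\gamma$ so that the following holds. For each $[a,b]\subseteq[0,1]$ there is a nonempty compact set $\U(a,b)$ of cutoffs, with closed graph in $(a,b)$, such that:
\begin{itemize}
\item[(i)] The equilibrium outcomes from period 2 on are exactly the randomizations over the prices that induce cutoffs $u\in\U(a,b)$.
\item[(ii)] At such a cutoff the seller earns $m+\beta/4+O(\beta^2)$, and each type $\theta_1$ expects $1/2+\beta/8-u+O(\beta^2)$. Both payoffs are continuous in $(a,b,u,\theta_1)$.
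\item[(iii)] Each $u\in\U(a,b)$ equals $\beta/2+O(\beta^{3/2})$ or $3\beta/4+O(\beta^{3/2})$. Only the first occurs if $a+9b\ge8$, and only the second if $a+9b\le5$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:three}]
We start with part (ii). We have $\pi_1=1/4$. Since $v$ is within $\alpha$ of a uniform variable,
\[
\pi_2=\max_u\,(m+u)(1-u)+O(\alpha)=m+O(\beta^2),\qquad\delta\pi_3=\beta/4+O(\beta^2).
\]
The benchmark is therefore $1/4+\delta(m+\beta/4)+O(\beta^2)$.

Fix an equilibrium and suppose the seller posts $p_1=1/2$. Let $W_A$ and $W_R$ be the cutoff type's continuation payoffs after accepting and rejecting. By Lemma \ref{lem:cont}, all continuation payoffs of the buyer are within $O(\beta)$ of one another. So the cutoff is interior and
\[
k=1/2-\delta(W_A-W_R)=1/2+O(\beta).
\]
After an acceptance, $a+9b=k+9\ge8$. After a rejection, $a+9b=9k\le5$. Parts (ii) and (iii) of the lemma now give $W_A-W_R=\beta/4+O(\beta^{3/2})$. The price $1/2$ therefore earns
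\[
\frac12\Big(\frac12+\frac{\delta\beta}{4}\Big)+\delta\Big(m+\frac\beta4\Big)+O(\beta^{3/2}).
\]
This exceeds the benchmark by $\delta\beta/8+O(\beta^{3/2})$, which is positive for small $\beta$. Equilibrium revenue is at least as large.

For part (i), let $\mathcal P(k)$ be the set of values of $k+\delta(W_A-W_R)$ obtained by randomizing over $\U(k,1)$ and $\U(0,k)$. This is a nonempty compact interval with closed graph in $k\in[0,1]$. By the intermediate value theorem for such correspondences, every $p_1$ lies in some $\mathcal P(k)$, or below $\mathcal P(0)$, or above $\mathcal P(1)$. In the last two cases take $k=0$ and $k=1$, respectively. So every $p_1$ has a continuation equilibrium.

The set of triples consisting of a price, a consistent cutoff and a pair of randomizations is closed, and revenue is continuous on it. Prices outside $[-1,2]$ earn less than the price $1/2$, so a best triple exists. Let the seller post its price, and make a measurable selection of continuations at the other prices.
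\end{proof}

\begin{rmk}
In this example the option to commit makes the seller strictly worse off. By BY's Theorem 3, it would hold her to the benchmark. Once she can fix the period-3 price in period 2, the discount for past buyers is no longer credible.
\end{rmk}

\begin{rmk}
Appending periods whose values are independent and uniform adds the same amount to revenue and to the benchmark. So the bound fails for every finite horizon of at least three periods.
\end{rmk}

\section{Conclusion}\label{sec:conc}

In the standard additive and multiplicative models of persistence, the ratchet effect eliminates the gains from two-period dynamic pricing whatever the prior. For general transitions a weak regularity condition suffices, and in its absence the sharp bound is twice the benchmark. The result does depend on the horizon. With a third period, a more optimistic seller may choose a lower price, and a loyalty discount becomes credible.

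Two questions remain open. We do not know whether the two-period bound holds for $\delta\alpha>1$ when both the prior and the shock are log-concave. Also, the last shock in our three-period example is negative, so the example does not decide the case in which all shocks are nonnegative.

\appendix
\section{Omitted Proofs}

\subsection{Proof of Part (i) of Theorem \ref{thm:main}}\label{app:exist}

We prove the following stronger statement, which is used in Appendix \ref{app:lip}.

\begin{lemma}\label{lem:exist}
Under Assumption \ref{a:mlrp}, there is an equilibrium whose revenue is the maximum over all first-period prices and all continuation equilibria.
\end{lemma}

\begin{proof}
Let second-period prices range over $[0,\infty]$, with $r_\infty=U_\infty=0$. The functions $r$ and $U$ are jointly continuous, because $F_2$ is continuous and the tails are dominated by that of type $\hi$. The price $\infty$ is never optimal. Describe the buyer's behavior by the measure $M\le F_1$ of accepting types. Give all spaces of measures the weak topology, and take extrema of $D$ over the support of $F_1$. A continuation equilibrium at $p_1$ is a tuple $(M,\mu_A,\mu_R,\nu_A,\nu_R)$ such that:
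\begin{enumerate}
\item $M$ maximizes $\int(D-p_1)\,dM$;
\item $M=M(\Theta)\mu_A$ and $F_1-M=(1-M(\Theta))\mu_R$;
\item $\mu_A$ is supported on $\{D\ge\min(p_1,\max D)\}$, and $\mu_R$ on $\{D\le\max(p_1,\min D)\}$;
\item $\nu_A$ and $\nu_R$ are optimal against $\mu_A$ and $\mu_R$.
\end{enumerate}
Since $D$ depends continuously on $(\nu_A,\nu_R)$ in the uniform norm, these conditions are closed in $p_1$ and the tuple.

Fix $p_1$ and $n\ge1$, and consider a game with five players. One chooses $M$ as in condition 1. Two choose probability measures $\lambda_A$ and $\lambda_R$ on the support of $F_1$, to maximize $\int D\,d\lambda_A$ and to minimize $\int D\,d\lambda_R$. The last two choose $\nu_A$ and $\nu_R$ to maximize revenue against $M+\lambda_A/n$ and $F_1-M+\lambda_R/n$. The strategy sets are compact and convex, and each payoff is jointly continuous and affine in the player's own strategy. By the fixed point theorem of \citet{Glicksberg}, such a game has a Nash equilibrium.

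Let $\mu_A$ and $\mu_R$ be the normalizations of the last two measures. Conditions 1, 3 and 4 hold, and condition 2 holds up to an error of order $1/n$. Any limit point as $n\to\infty$ is a continuation equilibrium at $p_1$.

The function $D$ is uniformly bounded. So very high prices all earn $\delta\pi_2$, and very low prices earn less. Revenue is continuous, so it attains a maximum over prices and continuations. Use the maximizer on the path, and a measurable selection of continuations at the other prices.
\end{proof}

\subsection{Proof of Lemma \ref{lem:peak}}\label{app:peak}

A log-concave density has a log-concave survival function (\citealp{Prekopa}). In case (b), $\log r_p(\theta)$ is therefore strictly concave in $p$, which proves the claim.

In case (c), $\log r_p(\theta)$ is concave in $\log p$. If the claim failed, it would be constant on an interval. The survival function of $\log\epsilon$ would then equal $Ce^{-z}$ on an interval, and so would its density. By log-concavity, the density would be at most $Ce^{-z}$ to the right of that interval. The value of the survival function forces equality there. This gives $\E[\epsilon]=\infty$, a contradiction. \qed

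\subsection{Proof of Proposition \ref{prop:lip}}\label{app:lip}

By Lemma \ref{lem:exist}, it suffices to find one price and one continuation equilibrium that beat the benchmark.

\paragraph{Part (i).} Let $\kappa:=\delta\alpha>1$ and $u:=2-2/\kappa$. Let $d:=1/u$ if $\kappa\le2$, and $d:=2/\kappa$ if $\kappa\ge2$. For large $N$, let $\theta_1$ equal $N$, $N+u$ and $N+u+d$ with probabilities $u/N$, $d/N$ and $1-(u+d)/N$. Measure second-period amounts in units of $\alpha$. The shock is then uniform on $[0,1]$, with distribution function $G$, and the second period has weight $\kappa$. Consider
\[
p_1=N+u+d-\kappa d,\qquad p_R=N+u,\qquad p_A=N+u+d,
\]
with the middle type rejecting and the other two accepting.

At the three types, $h$ takes the values $((1-u)^2/2,\,1/2,\,d)$ if $\kappa\le2$, and $(0,\,d-d^2/2,\,d)$ if $\kappa\ge2$. In both cases $\theta-\kappa h(\theta)=p_1$ for every type, so the buyer is indifferent.

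For large $N$, the price $p_R$ is optimal against the middle type. Against the accepting types or the whole population, only prices $N+y$ with $0\le y\le u+d$ can be optimal. From the accepting types such a price earns $N+y-d-uG(y)+O(1/N)$. This is $N+O(1/N)$ at $y=u+d$, and at most $N-d+(1-u)_++O(1/N)$ for $y\le1$, where $d>(1-u)_+$. On $[1,u+d]$ the exact revenue is increasing. So $p_A$ is optimal.

Up to $O(1/N)$, total revenue is $(p_1-d)+\kappa(N+d)=(1+\kappa)N+u$. To the same order, $\pi_1=N$ and $\delta\pi_2=\kappa(N+\Gamma)$, where
\[
\Gamma:=\max_{0\le y\le u+d}\big[y-uG(y)-dG(y-u)\big]=
\begin{cases}u(1-u)&\text{if }\kappa\le2,\\ d(1-d)&\text{if }\kappa\ge2.\end{cases}
\]
The excess over the benchmark tends to $u-\kappa\Gamma$. This equals $u(\kappa-1)$ if $\kappa\le2$ and $2/\kappa$ if $\kappa\ge2$, and both are positive.

\paragraph{Part (ii).} Let $\tau$ be uniform on $[0,1]$, and let $\theta_2=\tau+\sigma Z$ with $Z$ an independent standard normal. Let $p_R$ be an optimal price against $\tau\in(1/2,3/5)$, and $p_A$ an optimal price against the complement. As $\sigma\to0$, we have $p_R\to1/2$ and $p_A\to3/5$, and these prices earn $0.05$ and $0.24$ in the limit. (In the limit, a price $p<1/2$ earns only $p(0.9-p)\le0.2025$ from the complement.)

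Define $h(\tau)$ by \eqref{eq:hw}, and set $\theta_1:=\delta(1/10+h(\tau))$. For small $\sigma$ we have $h'>0$, so the environment is smooth. The virtual value is $\psi=\theta_2-(1-\tau)$, which increases in both arguments. At $p_1=\delta/10$ every type is indifferent, so we may let exactly the types $\tau\in(1/2,3/5)$ reject.

As $\sigma\to0$, $h(\tau)\to\min\{(\tau-1/2)_+,1/10\}$ uniformly. Hence $\pi_1\to\delta/10$ and $\pi_2\to1/4$, and the benchmark tends to $0.35\,\delta$. Revenue tends to $\delta(0.09+0.05+0.24)=0.38\,\delta$. \qed

\subsection{Proof of Lemma \ref{lem:cont}}\label{app:cont}

Let $\theta_1$ be uniform on $[a,b]$, and put $s:=\alpha(a+b)/2$. Then $v$ is log-concave with support $[\alpha a,1+\alpha b]$, and $\P(v\ge u)=1+s-u$ for $u\in[\alpha,1]$. Write a period-3 price as $(\beta/\delta)(\gamma+y)$, so that it is accepted when $v+e\ge y$.

\paragraph{Step 1: Prices and cutoffs.} Fix a cutoff $u$ in the support of $v$. After either action the posterior of $v+e$ has a log-concave density, including at the endpoints, where the refinement applies. So the optimal values $y_A(u)$ and $y_R(u)$ are unique, and they are continuous in $(a,b,u)$. Type $u$ is indifferent at the price
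\[
P(u):=m+u-\beta\,\E\big[(u+e-y_R(u))_+-(u+e-y_A(u))_+\big],
\]
and $|P(u)-m-u|\le2\beta$. By continuity every price has a consistent cutoff. This is a solution of $P(u)=p_2$, or the lower endpoint if $p_2\le P(\alpha a)$, or the upper endpoint if $p_2\ge P(1+\alpha b)$. A cutoff $u>1/4$ yields at most $(1+u)(1+\alpha-u)+2\beta\le15/16+O(\beta)$. We will see that the seller can do better.

Let $u\le1/4$. Against the untruncated belief, the optimal $y$ is $y^*:=(1+s+\eta/2-\gamma)/2$, and it earns
\[
\Pi_3:=\beta(1+s+\eta/2+\gamma)^2/4=\beta/4+O(\beta^2).
\]
Since $y^*>u+\eta$, no rejecting type would buy at $y^*$. Hence $y_A(u)=y^*$, the accepting types yield $\Pi_3$ in period 3, and $P(u)=m+u-\beta\E[(u+e-y_R(u))_+]$. The rejecting types yield $\beta J(y_R(u))$, where $J(y):=(\gamma+y)\P(v+e\ge y,\,v<u)$. Total revenue at the price $P(u)$ is
\[
\Pi(u):=P(u)\,\P(v\ge u)+\beta J(y_R(u))+\Pi_3 .
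\]

Let $\zeta:=\alpha\theta_1+e\le\alpha+\eta$. For $u\ge2\alpha$ and $0\le y\le u$,
\[
J(y)=(\gamma+y)\big(u+\eta/2-\E[\max\{y,\zeta\}]\big).
\]
This function is concave on $[0,u]$, with positive slope at $0$ and negative slope at $u$. As $J$ is log-concave, $y_R(u)$ is the solution of
\begin{equation}\label{eq:foc}
u+\eta/2=\E[\max\{y,\zeta\}]+(\gamma+y)\P(\zeta<y).
\end{equation}
So $y_R$ is increasing in $u$, and $P$ is strictly increasing on $[2\alpha,1/4]$. If $u\ge\gamma+3\alpha$, then $y_R=(u-\gamma)/2+\eta/4$. Otherwise $0\le y_R\le2\alpha$. For $u<2\alpha$ we have $0\le y_R\le u+\eta$. In all cases, $y_R(u)=(u-\gamma)_+/2+O(\alpha)$.

\paragraph{Step 2: Two peaks.} Define
\begin{align*}
L(u)&:=\big(m+(1-\beta)u\big)(1-u)+\beta\gamma u,\\
H(u)&:=\big(m+u-\beta(u+\gamma)/2\big)(1-u)+\beta(u+\gamma)^2/4 .
\end{align*}
Substituting the estimate for $y_R$ shows that $\Pi-\Pi_3$ equals $L+O(\alpha)$ for $u\le\gamma$ and $H+O(\alpha)$ for $u\ge\gamma$. Since $H(u)-L(u)=\beta(u-\gamma)(2-u-\gamma)/4$, we have
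\begin{equation}\label{eq:approx}
\Pi(u)-\Pi_3=\max\{L(u),H(u)\}+O(\beta^3)\qquad\text{on }[\alpha a,1/4].
\end{equation}
Expanding with $m=1-2\beta$ gives
\begin{align*}
L(u)&=m+\beta(1+\gamma)u-(1-\beta)u^2,\\
H(u)&=m-\beta\gamma/2+\beta\gamma^2/4+\beta(3/2+\gamma)u-(1-3\beta/4)u^2 .
\end{align*}
The maximizers are $u_L=\beta/2+O(\beta^2)$ and $u_H=3\beta/4+O(\beta^2)$. The maxima are
\[
L^*=m+\beta^2/4+O(\beta^3),\qquad H^*=m+9\beta^2/16-\beta\gamma/2+O(\beta^3).
\]
So $H^*-L^*$ is $\beta^2/16+O(\beta^3)$ at $\gamma=\beta/2$, and $-\beta^2/16+O(\beta^3)$ at $\gamma=3\beta/4$. By continuity we can choose $\gamma$, independently of $(a,b)$, such that
\[
H^*-L^*=\beta\alpha/2 .
\]
Then $\gamma=5\beta/8+O(\beta^2)$.

Let $\U(a,b)$ be the set of maximizers of $\Pi$. By \eqref{eq:approx}, it lies in $N_L\cup N_H$, where $N_L$ and $N_H$ are intervals of radius $O(\beta^{3/2})$ centered at $u_L$ and $u_H$. It is compact and has a closed graph by the maximum theorem. The maximum is $m+\beta/4+O(\beta^2)$, which exceeds $15/16+O(\beta)$.

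For $u\in\U(a,b)$, the price $P(u)$ has $u$ as its only consistent cutoff. Indeed, cutoffs below $2\alpha$ require a lower price, cutoffs above $1/4$ require a higher one, and $P$ is strictly increasing in between. So the seller can secure $\max\Pi$, and every other price yields less with any consistent cutoff. This proves (i).

For $u\in\U(a,b)$ we have $P(u)=m+u+O(\beta^2)$. Any type $\theta_1$ therefore expects
\[
\E[(v-u)_+|\theta_1]+\beta\,\E[(v+e-y^*)_+|\theta_1]+O(\beta^2)=1/2-u+\beta/8+O(\beta^2).
\]
Continuity of both payoffs follows from Step 1. This proves (ii).

\paragraph{Step 3: Which peak is higher.} On $N_H$ we have $y_R=(u-\gamma)/2+\eta/4$. Hence $P(u)=m+u-\beta(u+\gamma)/2+O(\beta\eta)$ and $J(y_R)=(u+\gamma)^2/4+O(\beta\eta)$. Since $\eta=\beta\alpha$ and $\P(v\ge u)=1-u+s$,
\[
\Pi(u)-\Pi_3=H(u)+s(m+3\beta/4)+O(\beta^{3/2}\alpha).
\]
On $N_L$ we have $y_R\le2\alpha$, so \eqref{eq:foc} gives
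\[
\P(\zeta<y_R)=\frac{u+O(\alpha)}{\gamma+O(\alpha)}=\frac45+O(\beta^{1/2}).
\]
Since $\zeta$ is within $\eta$ of $\alpha\theta_1$, it follows that $y_R=\alpha(a+4b)/5+O(\beta^{1/2}\alpha)$. Also, $P(u)=m+(1-\beta)u+\beta y_R+O(\beta\eta)$ and $J(y_R)=\gamma u+O(\beta\alpha)$. Hence
\[
\Pi(u)-\Pi_3=L(u)+s(m+\beta/2)+\beta\alpha(a+4b)/5+O(\beta^{3/2}\alpha).
\]
Maximizing over each interval and subtracting,
\begin{align*}
\max_{N_L}\Pi-\max_{N_H}\Pi&=\beta\alpha\Big(-\frac12-\frac{a+b}{8}+\frac{a+4b}{5}+O(\beta^{1/2})\Big)\\
&=\beta\alpha\Big(\frac{3(a+9b)-20}{40}+O(\beta^{1/2})\Big).
\end{align*}
For small $\beta$, this is positive if $a+9b\ge8$ and negative if $a+9b\le5$. This proves (iii). \qed

\end{document}
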